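\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dvr}{\operatorname{div}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\eR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\bS}{\mathbb S}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\io}{\int_\Omega}

\title{A short existence proof for a Baer--Nunziato type system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

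\begin{abstract}
Kalousek and Ne\v casov\'a constructed global weak solutions with large data to a one velocity Baer--Nunziato type system for two compressible heat conducting fluids. We give a shorter proof. The densities are transported exactly, while the velocity and the temperature solve finitely many ordinary differential equations. A penalization of the velocity and its divergence in the maximum norm replaces both the density diffusion and the artificial pressure. No parabolic equation has to be solved, and the Lions--Feireisl compactness argument is carried out only once.
\end{abstract}

\maketitle

\section{Introduction}

The model of Baer and Nunziato \cite{BN} describes a mixture of two compressible fluids by means of their volume fractions $\alpha$ and $1-\alpha$. We consider its dissipative version with a common velocity $u$ and a common temperature $\vt$. Let $\rho,z$ be the partial densities and $\vr=\rho+z$. In $Q_T=(0,T)\times\Omega$, $\Omega\subset\eR^3$, the equations are
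\begin{gather}
\partial_t\alpha+u\cdot\nabla\alpha=0,\qquad \partial_t\rho+\dvr(\rho u)=0,\qquad \partial_tz+\dvr(zu)=0,\label{BN}\\
\partial_t(\vr u)+\dvr(\vr u\otimes u)+\nabla\cP=\dvr\bS,\qquad
\partial_t\cS+\dvr\big(\cS u-\kappa(\vt)\nabla\log\vt\big)=\cD,\label{NSF}
\end{gather}
where, with $\mathbb Du=\nabla u+(\nabla u)^\top-\frac23\dvr u\,\mathbb I$,
\[
\bS=\bS(\vt,\nabla u)=\mu(\vt)\mathbb Du+\eta(\vt)\dvr u\,\mathbb I,\qquad
\cD=\frac{\bS:\nabla u}{\vt}+\kappa(\vt)|\nabla\log\vt|^2 .
\]
The pressure, internal energy and entropy consist of a radiative part, with a constant $b>0$, and the contributions of the two phases:
\begin{equation}\label{mix}
(\cP,\cE,\cS)=\Big(\frac b3\vt^4,\ b\vt^4,\ \frac{4b}3\vt^3\Big)
+\sum_\pm w_\pm\big(P_\pm(r_\pm,\vt),\ r_\pm e_\pm(r_\pm,\vt),\ r_\pm s_\pm(r_\pm,\vt)\big).
\end{equation}
Here $w_+=\alpha$, $w_-=1-\alpha$, $r_+=\rho/\alpha$ and $r_-=z/(1-\alpha)$. The boundary is thermally insulated, and $u$ obeys the no slip or the complete slip condition.

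Kalousek and Ne\v casov\'a \cite{KN} proved that this problem has global weak solutions. Our aim is a simpler proof of their result. Remark~\ref{rem} compares the statements. It records two borderline cases in which we do not obtain everything that the wording of \cite{KN} asserts; as far as we can see, the estimates of \cite{KN} do not cover them either.

We replace \eqref{BN} by one vector valued continuity equation. The vector $R=(\vr,\rho,\vr\alpha)$ solves
\begin{equation}\label{CE}
\partial_tR+\dvr(R\otimes u)=0
\end{equation}
and stays in a convex cone, and $\cP,\cE,\cS$ are functions of $(R,\vt)$. We solve \eqref{CE}, \eqref{NSF} for any number of densities. This includes the auxiliary system of \cite{KN} and makes their change of variables unnecessary.

We turn to earlier work. The compactness theory is due to Lions \cite{Li} and, for the entropy formulation, to Feireisl and Novotn\'y \cite{FN}. Vasseur, Wen and Yu \cite{VWY} discovered the compactness of the ratio of two densities, which was developed further in \cite{NP,No}. Kwon, Novotn\'y and Cheng \cite{KNC} proved weak sequential stability for the present system and left existence open. The only existence proof we know is that of \cite{KN}. It has four limit passages, which remove a regularization of a quasilinear heat equation, a Galerkin projection, a density diffusion and an artificial pressure. For a single barotropic fluid, a construction without density diffusion, with five parameters, is given in \cite{CMZ}. For a single heat conducting fluid, a finite volume scheme converges if its solutions stay bounded \cite{FLSY}. A Baer--Nunziato system without temperature is solved in \cite{BZ}.

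The proof has three steps.
\begin{itemize}
\item We apply the Galerkin method to the momentum equation and to the \emph{entropy} equation. Both $1$ and $\vt$ are then test functions, and they give the entropy and energy balances. Schemes with this property are known in numerical analysis \cite{Eg,GG}. A barrier keeps $\vt$ positive, by an argument like that of \cite{HK} in elasticity. We also add a friction that controls $u$ and $\dvr u$ in $L^2(0,T;L^\infty(\Omega))$, and we return its work to the fluid as heat.
\item We let the dimension of the velocity space tend to infinity. The friction keeps the densities between positive constants, so monotonicity and Gronwall's lemma give strong convergence. This idea comes from the work of Feireisl, Liao and M\'alek \cite{FLM} on non-Newtonian fluids with bounded divergence. We combine it with the time regularization of Landes \cite{La}.
\item We remove all remaining approximations at once. The point is that the friction tends to zero on bounded fields with bounded divergence, and the test functions of the effective viscous flux argument are such fields. This step follows \cite{Li,FN,VWY,KNC}, but it needs neither the Coifman--Meyer estimate nor the oscillation defect measure.
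\end{itemize}

We close with notation. The space $V$ is $W^{1,2}_0(\Omega;\eR^3)$ in the no slip case and consists of the $W^{1,2}$ fields with zero normal trace in the slip case. We write $Q_t=(0,t)\times\Omega$, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $L^sL^q$ for $L^s(0,T;L^q(\Omega))$ and similarly for other spaces, and $C_wL^q$ for the weakly continuous functions $[0,T]\to L^q(\Omega)$. In $[\,\cdot\,]_0^t$ the value at $0$ is computed from the initial data. Constants $c$ do not depend on the parameters $n$ and $\ep$, while $c_\ep$ may depend on $\ep$. Subsequences are not relabeled.

\section{Hypotheses}

Let $K\subset\{1\}\times(0,\infty)^d$ be compact and convex, fix $A_*\in K$, and put $\cC=\{\vr A:\vr\ge0,\ A\in K\}$. Thus $\vr$ is the first component of $R\in\cC$, and every component is comparable with it. A function on a set is called $C^1$ if it has a $C^1$ extension to a neighborhood. We write $D=R\cdot\nabla_R$.

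\begin{enumerate}
\item[(H1)] \emph{Transport coefficients.} The functions $\mu,\eta,\kappa$ are continuous and, for some $\beta>\frac43$,
\[
c^{-1}(1+\vt)\le\mu\le c(1+\vt),\qquad 0\le\eta\le c(1+\vt),\qquad c^{-1}(1+\vt)^\beta\le\kappa\le c(1+\vt)^\beta .
\]
We put $p=\beta+\frac83$.
\item[(H2)] \emph{Structure.} The functions $\cP,\cE,\cS$ are continuous on $\cC\times(0,\infty)$, and $\cS$ is strictly increasing in $\vt$. For $R\ne0$ they are $C^1$ and
\begin{equation}\label{gibbs}
\partial_\vt\cE=\vt\,\partial_\vt\cS,\qquad \vt(\cS-D\cS)=\cE-D\cE+\cP,\qquad D\cP\ge0 .
\end{equation}
\item[(H3)] \emph{Growth.} There are $\gamma\ge\frac95$ and $\lambda\in(0,1)$ such that, with $\cW=1+\vr^{10\gamma/9}+\vt^p$,
\begin{gather*}
\cP\ge c^{-1}\vr^\gamma-c,\qquad \cE\ge c^{-1}(\vr^\gamma+\vt^4)-c,\qquad |\cP|+|\cE|\le c\cW^\lambda,\\
|\cS|\le c\vr|\log\vt|+c(1+|\cE|)^{1/3}\cW^{\lambda/2}.
\end{gather*}
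\item[(H4)] \emph{Initial data.} We have $R_0\in L^\gamma(\Omega;\cC)$, $\io\vr_0>0$ and $\vt_0>0$ a.e. The functions $\vr_0|u_0|^2$, $\cE_0=\cE(R_0,\vt_0)$ and $\cS_0=\cS(R_0,\vt_0)$ are integrable.
\item[(H5)] \emph{Absolute zero.} There is $s_*\in\eR$ with $\lim_{\vt\to0}\cS(R,\vt)\le s_*\vr$ on $\cC$ and $\io(\cS_0-s_*\vr_0)>0$.
\end{enumerate}

By (H2), the function $\vt\mapsto\cE-\tau\cS$ is minimal at $\vt=\tau$. Hence
\begin{equation}\label{helm}
\cS(R,\vt)\le\cS(R,\tau)+\tau^{-1}\big(\cE(R,\vt)-\cE(R,\tau)\big)\qquad\text{for all }\vt,\tau>0 .
\end{equation}

We now derive (H2), (H3) and (H5) from assumptions on the two phases.

\begin{definition}\label{adm}
Functions $P_\pm,e_\pm,s_\pm\in C^1((0,\infty)^2)$ form an \emph{admissible pair} if there are $\gamma_\pm>0$ with $\gamma=\max\gamma_\pm\ge\frac95$ such that each phase satisfies the following (the index is mostly omitted):
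\begin{gather*}
\vt\partial_\vt s=\partial_\vt e\ge0,\qquad \vt\partial_rs=\partial_re-P/r^2,\qquad P\ge0,\qquad\partial_rP\ge0,\\
c^{-1}(r^{\gamma_\pm}-1)\le P\le c(r^{\gamma_\pm}+r^{\gamma^P}\vt^{\omega^P}),\qquad
c^{-1}(r^{\gamma_\pm-1}-1)\le e\le c(r^{\gamma_\pm-1}+\vt^{\omega^e}),\\
|s-\bar s_\pm\log\vt+\tilde s_\pm\log r|\le c(r^{\gamma^s-1}+\vt^{\omega^s}).
\end{gather*}
Here $\gamma^P,\gamma^s>0$ and $\omega^P,\omega^e,\omega^s,\bar s_\pm,\tilde s_\pm\ge0$ satisfy $\frac{\gamma^P}\gamma+\frac{\omega^P}p<1$ and one of
\[
\text{(a)}\ \ \frac1{\gamma-1}+\frac{\omega^e}p<1,\ \ \frac{\omega^s}4+\frac{\gamma^s}{\gamma-1}<\frac56;\qquad
\text{(b)}\ \ \frac1\gamma+\frac{\omega^e}p<1,\ \ \frac{\omega^s}4+\frac{\max\{1,\gamma^s\}}\gamma<\frac56 .
\]
\end{definition}

With (a), these conditions are among the hypotheses of \cite[Section 2]{KN}; a term that is switched off there corresponds to $\omega=0$ here. Since (a) forces $\gamma>2$, we have added (b). It allows every $\gamma\ge\frac95$, for instance with $P=r^{\gamma_\pm}+r\vt$, $e=r^{\gamma_\pm-1}/(\gamma_\pm-1)+\vt$, $s=\log(\vt/r)$ and $\gamma_\pm>1$.

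\begin{lemma}\label{phases}
Define $\cP,\cE,\cS$ by \eqref{mix} from an admissible pair, where $w_\pm$ and $r_\pm$ are any positive $C^1$ functions on $\cC\setminus\{0\}$, homogeneous of degree $0$ and $1$ respectively. Then \textup{(H2)} and \textup{(H3)} hold. Moreover, \textup{(H4)} implies \textup{(H5)} if $\bar s_++\bar s_->0$, and also if $s_\pm(r,0+)=0$ for all $r$.
\end{lemma}

\begin{proof}
The functions $P,re,rs$ tend to $0$ with $r$, locally uniformly in $\vt$, and $D$ acts on them as $r\partial_r$. This gives (H2). The bounds on $\cP$ and $\cE$ hold because $r_\pm$ is comparable with $\vr\le\cW^{9/(10\gamma)}$ and $\vt\le\cW^{1/p}$.

Put $U=1+|\cE|$. Then $1+r^\gamma+\vt^4+r|e|\le cU\le c\cW^\lambda$, so a bound by $cU^{5/6}$ suffices for any term of $\cS$. It holds for $\vt^3$, $r$, $r|\log r|$ and $r^{\gamma^s}$. It holds for $r\vt^{\omega^s}$ in case (b), and also if $\vt\le1$.

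There remains case (a) with $\vt>1$, where $\gamma>2$ and $\omega^s<\frac{10}3$. Let $h=1+|e(r,\vt)|$. We bound $s$ from below by $s(r,1)$, and from above by \eqref{helm} for one phase with $\tau=h^{3/13}$. This gives
\[
r|s|\le cU^{5/6}+crh^{10/13}\le cU^{5/6}+cU^{1/3}\big(r^{4/3}h^{34/39}\big)^{1/2}.
\]
By the upper bound on $e$ we have $r^{4/3}h^{34/39}\le c\cW^{\lambda_1}+c\cW^{\lambda_2}$, where
\[
\lambda_1=\frac{51\gamma+27}{65\gamma},\qquad\lambda_2=\frac6{5\gamma}+\frac{34(\gamma-2)}{39(\gamma-1)} .
\]
Here $\lambda_1<1$ because $\gamma>2$, and $\lambda_2<1$ because $25\gamma^2-89\gamma+234>0$. This proves (H3).

If $\bar s_++\bar s_->0$, then $\cS(R,0+)=-\infty$ for $R\ne0$ and $\cS(0,0+)=0$, so any sufficiently negative $s_*$ will do. If $s_\pm(r,0+)=0$, take $s_*=0$.
\end{proof}

\section{Preliminaries}

Throughout, $\Omega$ is a bounded domain of class $C^2$. We use the following classical results.

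\begin{itemize}
\item \emph{Korn's inequality} \cite[Theorem 10.17]{FN}. If $\vr\ge0$, $\io\vr\ge M^{-1}$ and $\|\vr\|_\gamma\le M$, then $\|v\|_{W^{1,2}}\le c(M)(\|\mathbb Dv\|_2+\io\vr|v|)$.
\item \emph{The Bogovskii operator} \cite[Theorem 10.11]{FN}. There is a linear operator $\mathcal B$ on functions of mean zero such that $\dvr\mathcal Bg=g$ and, for $1<q<\infty$,
\[
\|\mathcal Bg\|_{W^{1,q}_0}\le c\|g\|_q,\qquad\|\mathcal Bg\|_q\le c\|g\|_{(W^{1,q'}(\Omega))^*}.
\]
\item \emph{The Calder\'on--Zygmund inequality.} Let $\Delta^{-1}$ be the Newtonian potential of a function extended by zero. Then $\nabla\Delta^{-1}:L^q(\Omega)\to W^{1,q}(\Omega)$ is bounded for $1<q<\infty$. The operators $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$ are symmetric.
\item \emph{Young measures} \cite[Theorem 6.2]{Pe}. A sequence $y_n$ bounded in $L^2(Q_T)$ has a subsequence generating probability measures $\nu_{t,x}$. For continuous $F$ with $F(y_n)$ equi-integrable, $F(y_n)$ converges weakly in $L^1$ to $\overline F=\langle\nu,F\rangle$.
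\item \emph{The commutator lemma} \cite[Lemma II.1]{DL}. Let $\omega_\delta$ be a standard even mollifier in $x$. If $r\in L^2L^2$ and $u\in L^2W^{1,2}$ on $\eR^3$, then $\dvr((\omega_\delta*r)u)-\omega_\delta*\dvr(ru)\to0$ in $L^1(0,T;L^1_{loc})$.
\end{itemize}

We also use two elementary facts. First, by Egorov's theorem, if $f_n\to f$ a.e., $g_n\wto g$ in $L^1$ and $f_ng_n$ is equi-integrable, then $f_ng_n\wto fg$. Second,
\begin{equation}\label{jac}
J_{ij}(f,g):=\partial_if\,\partial_jg-\partial_jf\,\partial_ig=\partial_j(g\,\partial_if)-\partial_i(g\,\partial_jf).
\end{equation}
Hence $J_{ij}(f_n,g_n)\to J_{ij}(f,g)$ in distributions if $\nabla f_n\wto\nabla f$ in $L^q$, $g_n\to g$ uniformly and $\nabla g_n$ is bounded in $L^{q'}$.

A bounded sequence $g_n$ in $L^1(Q_T)$ is called \emph{compact in time} if the functions $t\mapsto\io g_n\phi$ are precompact in $L^1(0,T)$ for each $\phi\in C^1_c(\Omega)$. Convergence in $C_wL^q$ implies this. The next lemma is a variant of \cite[Lemma 5.1]{Li}.

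\begin{lemma}\label{prod}
Let $g_n\wto g$ in $L^1(Q_T)$ be compact in time, let $h_n\wto h$ in $L^2W^{1,2}$, and let $g_nh_n$ be equi-integrable. Then $g_nh_n\wto gh$ in $L^1(Q_T)$.
\end{lemma}

\begin{proof}
Suppose first that the $h_n$ are uniformly bounded, and let $\psi=\psi_1(t)\psi_2(x)\in C^\infty_c(Q_T)$. On the support of $\psi$, the difference $h_n-\omega_\delta*h_n$ is bounded and is $O(\delta)$ in $L^2$. As $g_n$ is equi-integrable, $\int\psi g_n(h_n-\omega_\delta*h_n)\to0$ as $\delta\to0$, uniformly in $n$. For fixed $\delta$, compactness in time gives $\omega_\delta*(\psi g_n)\to\omega_\delta*(\psi g)$ in $L^1(Q_T)$. Hence $\int\psi g_n\,\omega_\delta*h_n\to\int\psi g\,\omega_\delta*h$, and the claim follows.

In general, let $h_n^k$ be $h_n$ truncated at the levels $\pm k$. Along a subsequence, $g_nh_n\wto F$ and $h^k_n\wto h^k$ for all $k\in\mathbb N$, so $g_nh_n^k\wto gh^k$. Equi-integrability gives $h^k\to h$ and $gh^k\to F$ in $L^1$. Thus $F=gh$.
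\end{proof}

The continuity equation is always understood as
\begin{equation}\label{wCE}
\Big[\io R\psi\Big]_0^t=\int_{Q_t}R\,(\partial_t\psi+u\cdot\nabla\psi)\qquad\text{for all }t\in[0,T],\ \psi\in C^1(\overline{Q_T}).
\end{equation}

\begin{lemma}\label{ren}
Let $u\in L^2V$, and let $R\in L^2(Q_T;\cC)\cap C_wL^\gamma$ satisfy \eqref{wCE}. Then, for the same $t$ and $\psi$,
\begin{equation}\label{RCE}
\Big[\io B(R)\psi\Big]_0^t=\int_{Q_t}B(R)(\partial_t\psi+u\cdot\nabla\psi)+(B-DB)(R)\,\psi\dvr u
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $B$ is $C^1$ on $\cC$ with bounded gradient;
\item[(ii)] $B$ is $C^1$ on $\cC\setminus\{0\}$ and homogeneous of degree $k\in\{0,1\}$, where we set $B(0)=(1-k)B(A_*)$ and $DB(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Constant $B$ are allowed because $u$ has zero normal trace, so let $B(0)=0$. Extend $R$ by zero and $u$ to an element of $L^2(0,T;W^{1,2}(\eR^3))$. By \eqref{wCE} the equation holds in $\eR^3$. The function $R^\delta=\omega_\delta*R$ has values in $\cC$, and $\partial_tR^\delta+\dvr(R^\delta\otimes u)\to0$ in $L^1$. Multiply by $\psi\nabla B(R^\delta)$, integrate, and let $\delta\to0$.

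(ii) Apply (i) to $B_\delta(R)=B(R+\delta A_*)$. By Euler's identity,
\[
DB_\delta=kB_\delta-\delta A_*\cdot\nabla B(R+\delta A_*).
\]
The last term is at most $c\delta(\vr+\delta)^{k-1}$ in modulus, and it vanishes if $k=0$ and $R=0$. So it tends to zero pointwise and boundedly, and we may let $\delta\to0$.
\end{proof}

If $\vr$ lies between two positive constants, a cut-off shows that \eqref{RCE} holds for every $B\in C^1(\cC\setminus\{0\})$.

\section{Existence of a weak solution}

\begin{definition}\label{defBN}
We call $(\alpha,\rho,z,u,\vt)$ a bounded energy weak solution to \eqref{BN}, \eqref{NSF} if the following holds.
\begin{enumerate}
\item The functions $\alpha,\rho,z$ lie in $C_wL^\gamma$, with $0<\alpha<1$ and $\rho,z\ge0$. Both $\rho$ and $z$ satisfy \eqref{wCE}, and for the same $t$ and $\psi$,
\begin{equation}\label{wTE}
\Big[\io\alpha\psi\Big]_0^t=\int_{Q_t}\alpha\,(\partial_t\psi+u\cdot\nabla\psi+\psi\dvr u).
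\end{equation}
\item We have $u\in L^2V$, $\vr u\in C_wL^{9/7}$, $\vr|u|^2,\vt^4\in L^\infty L^1$, $\cP,\cE,\cS,\cS u\in L^1(Q_T)$, and $\log\vt,\ \vt^{\min\{1,\beta/2\}}\in L^2W^{1,2}$.
\item For all $t\in[0,T]$ and all $\varphi\in C^1(\overline{Q_T})$ with values in $V$,
\[
\cM_t(\varphi):=\int_{Q_t}\Big(\vr u\cdot\partial_t\varphi+(\vr u\otimes u+\cP\mathbb I-\bS):\nabla\varphi\Big)-\Big[\io\vr u\cdot\varphi\Big]_0^t=0 .
\]
\item For a.a. $t$, $\big[\io(\frac12\vr|u|^2+\cE)\big]_0^t=0$.
\item There is a finite Borel measure $\sigma\ge\cD$ on $\overline{Q_T}$ such that, for a.a. $t$ and all $\phi\in C^1(\overline{Q_T})$,
\[
\Big[\io\cS\phi\Big]_0^t=\int_{Q_t}\Big(\cS\partial_t\phi+(\cS u-\kappa\nabla\log\vt)\cdot\nabla\phi\Big)+\int_{\overline{Q_t}}\phi\,\mathrm d\sigma .
\]
\end{enumerate}
\end{definition}

\begin{definition}\label{defR}
We call $(R,u,\vt)$ a bounded energy weak solution to \eqref{CE}, \eqref{NSF} if $R\in L^2(Q_T;\cC)\cap C_wL^\gamma$ satisfies \eqref{wCE} and items (2)--(5) above hold.
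\end{definition}

\begin{theorem}\label{thmR}
Let $T>0$, let $\Omega\subset\eR^3$ be a bounded $C^2$ domain, and assume \textup{(H1)--(H5)}. Then \eqref{CE}, \eqref{NSF} has a bounded energy weak solution.
\end{theorem}

\begin{theorem}\label{thmBN}
Let $T$ and $\Omega$ be as above, let $0<\underline\alpha\le\overline\alpha<1$ and $0<\underline a<\overline a$, and assume \textup{(H1)}. Assume one of the following.
\begin{enumerate}
\item[(i)] The pair $(P_\pm,e_\pm,s_\pm)$ is admissible. In this case put $f_\pm=1$.
\item[(ii)] There are positive $f_\pm\in C^1((0,1))$ and an admissible pair $(\mathsf P_\pm,\mathsf e_\pm,\mathsf s_\pm)$ such that, for $\alpha\in[\underline\alpha,\overline\alpha]$, $w_+=\alpha$, $w_-=1-\alpha$ and $r'=f_\pm(w_\pm)w_\pm r$,
\begin{equation}\label{scal}
w_\pm P_\pm(r,\vt)=\mathsf P_\pm(r',\vt),\qquad(e_\pm,s_\pm)(r,\vt)=f_\pm(w_\pm)\,(\mathsf e_\pm,\mathsf s_\pm)(r',\vt).
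\end{equation}
\end{enumerate}
Let $0\le\rho_0\in L^\gamma(\Omega)$, $\io\rho_0>0$, $\vt_0>0$ and $\vr_0|u_0|^2,\cE_0,\cS_0\in L^1(\Omega)$, and let the initial data satisfy
\begin{equation}\label{comp}
\underline\alpha\le\alpha\le\overline\alpha,\qquad\underline af_+(\alpha)\rho\le f_-(1-\alpha)z\le\overline af_+(\alpha)\rho\qquad\text{a.e. in }\Omega.
\end{equation}
If $\bar s_+=\bar s_-=0$, assume also \textup{(H5)}. Then \eqref{BN}, \eqref{NSF} has a bounded energy weak solution, and it satisfies \eqref{comp} at all times.
\end{theorem}

\begin{remark}\label{rem}
Theorem~\ref{thmBN}(ii) corresponds to the main result \cite[Theorem 4.4]{KN}. The auxiliary result \cite[Theorem 4.3]{KN} corresponds to Theorem~\ref{thmR} and Lemma~\ref{phases} with $R=(\Sigma,\mathfrak r,\mathfrak z,\xi)$, $w_\pm=1$, $r_+=\mathfrak r$, $r_-=\mathfrak z$, and the cone given by their three comparability conditions. We do not need their bounds on derivatives of the constitutive functions, the monotonicity of $f_\pm$, or their extra assumptions at the lowest $\gamma$. We have corrected evident misprints, such as the sign of the last term in \eqref{wTE}, the radiative constant in $\cE$, and the weights in \eqref{comp} at positive times.

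In two cases the wording of \cite{KN} goes beyond what we prove.
\begin{enumerate}
\item Their definitions require $\vt\in L^2W^{1,2}$. We obtain this for $\beta\ge2$. For $\beta<2$ we obtain $\vt^{\beta/2}\in L^2W^{1,2}$, which is also what the final uniform estimates of \cite{KN} give.
\item They allow $\bar s_+=\bar s_-=0$ with no further condition. Their estimate of $\log\vt$ comes from a bound on $\bar s_\pm\|\mathfrak r\log\vt\|_{L^\infty L^1}$, which says nothing in that case. We cover it only under (H5), for example when the third law of thermodynamics holds.
\end{enumerate}
Finally, \cite{KN} imposes \eqref{scal} for all $\alpha\in[0,1]$, with positive $f_\pm\in C^1([0,1])$ in the main theorem. Taken to the letter this cannot hold: it gives $\alpha\,\mathsf P_+(f_+(1)/\alpha,\vt)=\mathsf P_+(f_+(\alpha),\vt)$, and only the right side stays bounded as $\alpha\to0$. This is why we restrict $\alpha$ in (ii) and add (i).
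\end{remark}

\section{Proof of Theorem~\ref{thmR}}

Subtracting $s_*\vr$ from $\cS$ affects neither (H2)--(H4) nor Definition~\ref{defR}. We therefore assume $s_*=0$.

\subsection{Initial data regularization}
Let $\ep=1/k$ with $k\in\mathbb N$ large. There are $R_{0,\ep}\in C(\overline\Omega;\cC)$, $u_{0,\ep}\in C^\infty_c(\Omega)$ and $\vt_{0,\ep}\in C^1(\overline\Omega)$ with $\ep\le\vr_{0,\ep}\le\ep^{-1}$ and $\vt_{0,\ep}\ge\ep^{1/5}$ such that
\begin{equation}\label{data}
R_{0,\ep}\to R_0\text{ in }L^\gamma,\qquad\sqrt{\vr_{0,\ep}}\,u_{0,\ep}\to\sqrt{\vr_0}\,u_0\text{ in }L^2,\qquad(\cE_{0,\ep},\cS_{0,\ep})\to(\cE_0,\cS_0)\text{ in }L^1.
\end{equation}
Indeed, first replace $(R_0,u_0,\vt_0)$ by $(0,0,1)$ where $\vr_0+|u_0|+|\log\vt_0|>j$. Then mollify these bounded data, cut off the velocity near $\partial\Omega$, and add a small multiple of $A_*$ to the densities. By dominated convergence, both operations cause arbitrarily small errors in \eqref{data}. A diagonal sequence, run slowly enough, has the required bounds.

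\subsection{Regularized system of equations}
Choose finite dimensional spaces $Y_\ep\subset C^1(\overline\Omega)$ that contain $1$ and $\vt_{0,\ep}$, increase as $\ep$ decreases, and have dense union. For fixed $\ep$, choose increasing finite dimensional spaces $X_n\ni u_{0,\ep}$, $n\ge2$, whose union is dense in $X=C^1(\overline\Omega;\eR^3)\cap V$ for the $C^1$ norm.

Put $\ep'=e^{-1/\ep^2}\le\ep$ and define the sublinear functional
\[
N(w)=\operatorname*{ess\,sup}_\Omega\ \max\{\ep|w|,\ -\ep\dvr w,\ \ep'\dvr w\}.
\]
Expansion is penalized much less than compression; this is used in Section~\ref{press}. We need a differentiable substitute for $N$. As $q\to\infty$, the convex functions
\[
\Big(\io(\ep|w|)^q+(\ep(\dvr w)^-)^q+(\ep'(\dvr w)^+)^q\Big)^{1/q}
\]
converge to $N$ pointwise on $X_n$, hence uniformly on its unit sphere. Let $N_n$ be one of them, with $q\ge2$ and $|N_n^2-N^2|\le N^2/n$ on $X_n$. Then $\Phi_n=\frac12N_n^2$ is convex and $C^1$ on $X_n$, and
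\begin{equation}\label{Phi}
\Phi_n'(v)v=N_n(v)^2,\qquad\Phi_n'(v)w\le N_n(v)N_n(w).
\end{equation}

A field $u\in C([0,T];X_n)$ is tangent to $\partial\Omega$, so it has a $C^1$ flow $\Xi$ on $\overline\Omega$. We define $R$ by
\begin{equation}\label{flow}
R(t,\Xi(t,y))=R_{0,\ep}(y)\exp\Big(-\int_0^t(\dvr u)(s,\Xi(s,y))\,\mathrm ds\Big).
\end{equation}
It has values in $\cC\setminus\{0\}$ and depends continuously on $u$ in the uniform norm. For any $C^1$ function $F(t,x,R)$, the substitution $x=\Xi(t,y)$ gives
\begin{equation}\label{rey}
\frac{\mathrm d}{\mathrm dt}\io F=\io\partial_tF+u\cdot\nabla_xF+(F-DF)\dvr u ,
\end{equation}
where $\partial_t$ and $\nabla_x$ are taken at fixed $R$. In particular, \eqref{wCE} holds.

We look for $u\in C^1([0,T];X_n)$ and a positive $\vt\in C^1([0,T];Y_\ep)$, with initial values $u_{0,\ep}$ and $\vt_{0,\ep}$, such that for all $w\in X_n$ and $\phi\in Y_\ep$
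\begin{align}
\frac{\mathrm d}{\mathrm dt}\io\vr u\cdot w&=\io(\vr u\otimes u+\cP\mathbb I-\bS):\nabla w-\Phi_n'(u)w,\label{G1}\\
\frac{\mathrm d}{\mathrm dt}\io(\cS-\ep\vt^{-4})\phi&=\io(\cS u-\kappa\nabla\log\vt)\cdot\nabla\phi+\io\sigma\phi,\qquad
\sigma=\cD+\ep\vt^{-5}+\frac{N_n(u)^2}{\io\vt}.\label{G2}
\end{align}
By \eqref{rey}, these equations are equivalent to
\begin{gather}
\io\vr(\partial_tu+u\cdot\nabla u)\cdot w+\io(\bS-\cP\mathbb I):\nabla w+\Phi_n'(u)w=0,\label{G1b}\\
\io\Big(\partial_\vt\cS\,(\partial_t\vt+u\cdot\nabla\vt)+4\ep\vt^{-5}\partial_t\vt+(\cS-D\cS)\dvr u\Big)\phi=\io\sigma\phi-\io\kappa\nabla\log\vt\cdot\nabla\phi.\label{G2b}
\end{gather}

\subsection{Uniform estimates and global existence}
Consider a solution on a subinterval $[0,t_0]$ of $[0,T]$. Take $w=u$ in \eqref{G1b} and $\phi=\vt$ in \eqref{G2b}, and add, using \eqref{gibbs} and \eqref{rey}. Also take $\phi=1$ in \eqref{G2}. We get
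\begin{equation}\label{bal}
\frac{\mathrm d}{\mathrm dt}\io\Big(\frac12\vr|u|^2+\cE-\frac43\ep\vt^{-3}\Big)=\ep\io\vt^{-4},\qquad
\frac{\mathrm d}{\mathrm dt}\io(\cS-\ep\vt^{-4})=\io\sigma .
\end{equation}

For each $\delta>0$ there are $c_\delta,\tau_\delta>0$ such that
\begin{equation}\label{SE}
\cS\le\delta(1+|\cE|)+c_\delta1_{\{\vt\ge\tau_\delta\}}\qquad\text{on }\cC\times(0,\infty).
\end{equation}
Indeed, (H3) gives $|\cS(R,\tau)|\le c(\tau)(1+\vr^{25\gamma/27})$ and $\vr^\gamma\le c(1+|\cE|)$. So \eqref{helm} with a large $\tau$ yields $\cS\le\frac\delta2|\cE|+c_\delta$. This implies $\cS\le\delta|\cE|$ for large $\vr$. On the remaining compact set of $R$, the positive part of $\cS$ tends to zero uniformly as $\vt\to0$, by (H5) and Dini's theorem.

Subtract the second identity in \eqref{bal} from the first. By \eqref{SE} we have $\cE-\cS\ge\frac12|\cE|-c$. Moreover $\frac43\vt^{-3}\le\frac12\vt^{-4}+c$ and $\ep\vt^{-4}\le\frac12\sigma+c$. Writing $T$ for $t_0$, we obtain
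\begin{equation}\label{E1}
\sup_t\io\big(\vr|u|^2+|\cE|+\vr^\gamma+\vt^4+\ep\vt^{-4}\big)+\int_{Q_T}\sigma\le c,\qquad\int_0^TN(u)^2\le c .
\end{equation}
The second bound follows from the first because $\io\vt\le c$.

By \eqref{bal}, \eqref{data} and (H5), $\io\cS(t)\ge\frac12\io\cS_0>0$ for small $\ep$. Hence \eqref{SE}, with one small $\delta$, gives $|\{\vt(t)\ge\tau_\delta\}|\ge c^{-1}$ for all $t$. Also $\vt(t)^{\beta/2}\le M$ on half of $\Omega$, for a suitable constant $M$. Apply Poincar\'e's inequality to $(\log\vt-\log\tau_\delta)^-$ and $(\vt^{\beta/2}-M)^+$, and Korn's inequality to $u$, recalling that mass is conserved. Since
\[
|\mathbb Du|^2+|\nabla\log\vt|^2+|\nabla\vt^{\beta/2}|^2\le c\cD\qquad\text{and}\qquad\io\vt^p\le\|\vt^{\beta/2}\|_6^2\,\|\vt\|_4^{8/3},
\]
we find
\begin{equation}\label{E2}
\big\|(u,\log\vt,\vt^{\beta/2})\big\|_{L^2W^{1,2}}+\int_{Q_T}\vt^p\le c .
\end{equation}

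Finally, we have bounds that depend on $\ep$ but not on $n$:
\begin{equation}\label{E3}
\ep e^{-c/\ep'}\le\vr\le\ep^{-1}e^{c/\ep},\qquad\|u\|_{L^\infty L^2}+\|u\|_{L^4(Q_T)}+\sup_t\|\vt\|_{C^1(\overline\Omega)}\le c_\ep,\qquad\vt\ge c_\ep^{-1}.
\end{equation}
The first follows from \eqref{flow} and \eqref{E1}. For the second, use $\io|u|^4\le\ep^{-2}N(u)^2\|u\|_2^2$ and the equivalence of norms on $Y_\ep$. For the third, let $\tau=\min\vt(t)\le1$. Then $\vt\le c_\ep\tau$ within distance $\tau$ of a minimum point. So $\io\vt^{-4}\ge(c_\ep\tau)^{-1}$, and \eqref{E1} bounds $\tau$ from below.

We can now solve the system. The quadratic forms $\io\vr|w|^2$ and $\io(\partial_\vt\cS+4\ep\vt^{-5})\phi^2$ are positive definite. So \eqref{G1b}, \eqref{G2b} is an equation $y'(t)=F(t,y|_{[0,t]})$ for $y=(u,\vt)$ in the open set $X_n\times\{\vt\in Y_\ep:\min\vt>0\}$. The map $F$ is continuous, and it is bounded on paths with values in a given compact subset. By \eqref{E3}, all solutions stay in one compact subset. Schauder's theorem, applied as in the proof of Peano's theorem, therefore prolongs any solution by a fixed length of time. Finitely many steps give a solution $(R_n,u_n,\vt_n)$ on $[0,T]$.

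\subsection{Limit passage $n\to\infty$}
Fix $\ep$. By \eqref{G2b} and the estimates, $\partial_t\vt_n$ is bounded in $L^1(0,T;Y_\ep)$. Helly's theorem gives $\vt_n(t)\to\vt(t)$ in $C^1(\overline\Omega)$ for every $t$. Further, $u_n\wto u$ in $L^2V\cap L^4(Q_T)$. By \eqref{wCE}, \eqref{G1} and the Arzel\`a--Ascoli theorem, $R_n$ and $\vr_nu_n$ converge in $C_wL^2$. Let $R$ be the limit of $R_n$. Lemma~\ref{prod}, used twice, gives
\[
R_n\otimes u_n\wto R\otimes u,\qquad\vr_nu_n\otimes u_n\wto\vr u\otimes u\qquad\text{in }L^2(Q_T).
\]
Thus $R$ satisfies \eqref{wCE}, and expanding the square shows that
\begin{equation}\label{kin}
\int_{Q_T}\vr_n|u_n-u|^2\to0 .
\end{equation}
Let $\mathbb T$ be the weak limit in $L^2(Q_T)$ of $\mathbb T_n=\bS(\vt_n,\nabla u_n)-\cP(R_n,\vt_n)\mathbb I$.

\begin{lemma}\label{minty}
For every $t\in(0,T]$ we have $L:=\limsup_n\int_{Q_t}\mathbb T_n:\nabla(u_n-u)\le0$.
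\end{lemma}

\begin{proof}
Pass to a subsequence along which $L$ is a limit and $\int_0^tN(u_n)^2$ has a limit $\Lambda$. Let $w\in C^1([0,t];X_m)$ with $w(0)=u_{0,\ep}$. For $n\ge m$, test \eqref{G1b} with $u_n-w$ and use \eqref{rey}:
\[
\frac12\io\vr_n|u_n-w|^2(t)+\int_{Q_t}\Big(\vr_n(\partial_tw+u_n\cdot\nabla w)\cdot(u_n-w)+\mathbb T_n:\nabla(u_n-w)\Big)+\int_0^t\Phi_n'(u_n)(u_n-w)=0 .
\]
We drop the first term, use $\Phi_n'(u_n)(u_n-w)\ge\Phi_n(u_n)-\Phi_n(w)$, and let $n\to\infty$. This gives
\begin{equation}\label{L}
L\le\int_{Q_t}\Big(\mathbb T:\nabla(w-u)-\vr(\partial_tw+u\cdot\nabla w)\cdot(u-w)\Big)+\frac12\Big(\int_0^tN(w)^2-\Lambda\Big).
\end{equation}

By Mazur's lemma, finite convex combinations $v_j$ of $\{u_n\}_{n\ge j}$ converge to $u$ strongly in $Z=L^2(0,t;V)\cap L^4(Q_t)$. By convexity, $\limsup_j\int_0^tN(v_j)^2\le\Lambda$. For $h>0$ put
\[
v^h(s)=e^{-s/h}u_{0,\ep}+\frac1h\int_0^se^{-(s-s')/h}v(s')\,\mathrm ds',\qquad\text{so that}\qquad h\,\partial_tv^h=v-v^h .
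\]
Jensen's inequality gives $\int_0^tN(v^h)^2\le hN(u_{0,\ep})^2+\int_0^tN(v)^2$. Take $w=v_j^h$ in \eqref{L} and let $j\to\infty$. Then $w\to u^h$ and $\partial_tw\to(u-u^h)/h$ in $Z$, so the term with $\partial_tw$ has a nonpositive limit. Hence
\[
L\le\int_{Q_t}\Big(\mathbb T:\nabla(u^h-u)-\vr(u\cdot\nabla u^h)\cdot(u-u^h)\Big)+\frac h2N(u_{0,\ep})^2 .
\]
As $h\to0$ we have $u^h\to u$ in $Z$, and the right side tends to zero.
\end{proof}

The tensors $\bS(\vt_n,\nabla u)-\cP(R,\vt_n)\mathbb I$ converge strongly in $L^2(Q_T)$, so we may subtract them from $\mathbb T_n$ in Lemma~\ref{minty}. The pressure is Lipschitz on the range allowed by \eqref{E3}. Korn's inequality and \eqref{kin} therefore give
\begin{equation}\label{uR}
\limsup_n\|u_n-u\|_{L^2(0,t;V)}\le c_\ep\limsup_n\|R_n-R\|_{L^2(Q_t)} .
\end{equation}
Let $r$ be any component of $R$. By \eqref{RCE} with $B=r\log r$ and $\psi=1$,
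\[
\io(r_n\log r_n-r\log r)(t)=\int_{Q_t}(r\dvr u-r_n\dvr u_n)=-\int_{Q_t}(r_n-r)\dvr(u_n-u)+o(1).
\]
Since $r\log r$ is uniformly convex on the range in question and $r_n(t)\wto r(t)$, the left side is at least $c_\ep^{-1}\|r_n(t)-r(t)\|_2^2+o(1)$. By \eqref{uR} and Fatou's lemma, the bounded function $y(t)=\limsup_n\|R_n(t)-R(t)\|_2^2$ satisfies $y(t)\le c_\ep\int_0^ty$. Hence $y=0$, and $u_n\to u$ in $L^2V$ by \eqref{uR}.

We may now pass to the limit in every term except the friction. Let $\sigma$ be the weak-$*$ limit of $\sigma_n$ as measures on $\overline{Q_T}$. Then $\sigma\ge\cD+\ep\vt^{-5}$, and \eqref{E1}--\eqref{E3} persist. For a.a. $t$ and all $\phi\in C^1([0,T];Y_\ep)$,
\begin{gather}
\Big[\io\Big(\frac12\vr|u|^2+\cE-\frac43\ep\vt^{-3}\Big)\Big]_0^t=\ep\int_{Q_t}\vt^{-4},\label{Aen}\\
\Big[\io(\cS-\ep\vt^{-4})\phi\Big]_0^t=\int_{Q_t}\Big((\cS-\ep\vt^{-4})\partial_t\phi+(\cS u-\kappa\nabla\log\vt)\cdot\nabla\phi\Big)+\int_{\overline{Q_t}}\phi\,\mathrm d\sigma.\label{Aent}
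\end{gather}
For the friction an estimate is enough. If $\varphi\in C^1([0,T];X_m)$ and $n\ge m$, then \eqref{G1} says that the $n$-th solution satisfies $\cM_t(\varphi)=\int_0^t\Phi_n'(u_n)\varphi$. By \eqref{Phi} and \eqref{E1}, the limit satisfies
\begin{equation}\label{Amom}
\cM_t(\varphi)\le c\operatorname*{ess\,sup}_{(0,T)}N(\varphi)\qquad\text{for all }t\in[0,T],
\end{equation}
with $c$ independent of $\ep$. By density, this holds for all $\varphi\in C^1(\overline{Q_T})$ with values in $V$.

Inequality \eqref{Amom} also holds for every $\varphi\in L^2W^{1,2}_0\cap W^{1,2}(0,T;L^2(\Omega))$ with $\varphi$ and $\dvr\varphi$ bounded. Indeed, $\cM_t$ is continuous on this intersection by \eqref{E3}. Take a smooth partition of unity $\{\chi_i\}$ on $\overline\Omega$ such that small shifts in a suitable direction move $\overline\Omega\cap\operatorname{supp}\chi_i$ into $\Omega$. Since $\chi_i\ge0$ and $\ep'\le\ep$, we have $N(\chi_i\varphi)\le cN(\varphi)$. Extend $\chi_i\varphi$ by zero in $x$ and by reflection in $t$, shift it, and mollify. These operations do not increase $\operatorname{ess\,sup}N$, and the sum of the resulting fields approximates $\varphi$.

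\subsection{Limit passage $\ep\to0$}

\subsubsection{Pressure estimate and weak limits}\label{press}
We omit the index $\ep$ for the moment. Let $g=\vr^{\gamma/9}$, which is bounded in $L^\infty L^9$. Let $g_\Omega$ be its spatial mean and $\varphi=\mathcal B(g-g_\Omega)$. By \eqref{RCE},
\[
\frac{\mathrm d}{\mathrm dt}\io g\phi=\io gu\cdot\nabla\phi+\Big(1-\frac\gamma9\Big)\io g\phi\dvr u .
\]
The right side is at most $c\|u\|_{W^{1,2}}\|\phi\|_{W^{1,18/13}}$ in modulus, because $W^{1,18/13}\subset L^{18/7}$. Therefore
\[
\|\varphi\|_\infty+\|\nabla\varphi\|_9\le c,\qquad\|\partial_t\varphi\|_{18/5}\le c\|u\|_{W^{1,2}} .
\]
Moreover $-c\le\dvr\varphi\le(\ep^{-1}e^{c/\ep})^{\gamma/9}$ by \eqref{E3}, so $N(\varphi)\le c$ by the choice of $\ep'$. Thus $\cM_T(\varphi)\le c$.

The terms of $\cM_T(\varphi)$ without the pressure are bounded by
\[
c+\int_0^T\Big(\|\vr\|_{9/5}\|u\|_6\big(\|\partial_t\varphi\|_{18/5}+\|u\|_6\|\nabla\varphi\|_9\big)+\|\bS\|_{4/3}\|\nabla\varphi\|_4\Big)\le c .
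\]
Hence $\int_{Q_T}\cP g\le c+c\int_{Q_T}|\cP|$. By (H3) and \eqref{E2} this gives $\int_{Q_T}\cW\le c+c\int_{Q_T}\cW^\lambda$, and so
\begin{equation}\label{E4}
\int_{Q_T}\cW\le c,\qquad\text{in particular}\qquad\|R\|_{L^2(Q_T)}\le c .
\end{equation}

It follows that, for some $q>1$,
\begin{equation}\label{E5}
\vr|u|^2,\ \ \cP,\ \ \cE,\ \ \cS(1+|u|),\ \ \bS,\ \ \kappa\nabla\log\vt\qquad\text{are bounded in }L^q(Q_T).
\end{equation}
Indeed, $\vr(1+|u|)$ is bounded in $L^\infty L^{9/7}$, while $u$ and $\log\vt$ are bounded in $L^2L^6$. Next, $(1+|\cE|)^{1/3}(1+|u|)$ is bounded in $L^2(Q_T)$ and $\cW^{\lambda/2}$ in $L^{2/\lambda}(Q_T)$. Finally, $\sqrt\kappa\,\nabla\log\vt$ is bounded in $L^2(Q_T)$ and $\sqrt\kappa$ in $L^{2p/\beta}(Q_T)$. Since $\ep\int_{Q_T}\vt^{-5}\le c$, we also have
\begin{equation}\label{bar}
\ep\vt^{-4}+\ep\vt^{-3}\to0\qquad\text{in }L^1(Q_T).
\end{equation}

We restore the index and write $m_\ep=\vr_\ep u_\ep$. Applying \eqref{Amom} to $\pm\varphi$ gives
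\begin{equation}\label{small}
|\cM^\ep_t(\varphi)|\le c\,\ep\,\big\|(\varphi,\dvr\varphi)\big\|_{L^\infty(Q_T)} .
\end{equation}
So for $w\in X$, the functions $\io m_\ep\cdot w$ differ by $O(\ep)$ from an equicontinuous family. Along a subsequence, using \eqref{wCE} and Lemma~\ref{prod}, we get
\begin{gather*}
u_\ep\wto u\text{ in }L^2V,\qquad R_\ep\to R\text{ in }C_wL^\gamma,\qquad m_\ep\to m=\vr u\text{ in }C_wL^{9/7},\\
R_\ep\otimes u_\ep\wto R\otimes u\quad\text{and}\quad m_\ep\otimes u_\ep\wto m\otimes u\quad\text{in }L^1(Q_T).
\end{gather*}
Thus $R$ satisfies \eqref{wCE}, and Lemma~\ref{ren} applies to it by \eqref{E4}. We may assume that $(R_\ep,\log\vt_\ep)$ generates a Young measure $\nu$, which we regard as a measure on $\cC\times(0,\infty)$. Let $\nu^R$ and $\nu^\vt$ be its marginals. It remains to show that both are Dirac masses.

\subsubsection{Pointwise convergence of the temperature}
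Let $H\in C^1((0,\infty))$ with $H$ and $\vt H'$ bounded. Then $H(\vt_\ep)$ is bounded in $L^2W^{1,2}$. For $B\in C^1_c(\eR^{1+d})$, the sequence $B(R_\ep)$ is compact in time by \eqref{RCE}. Lemma~\ref{prod} gives $\overline{BH}=\overline B\,\overline H$. Using countably many $B$ and $H$, we conclude that $\nu=\nu^R\otimes\nu^\vt$ a.e.

For $\phi\in\bigcup Y_\ep$, the functions $\io(\cS_\ep-\ep\vt_\ep^{-4})\phi$ have uniformly bounded variation for small $\ep$, by \eqref{Aent}. By \eqref{bar} and density, $\cS_\ep$ is compact in time. Hence $\overline{\cS H}=\overline\cS\,\overline H$ for $H=\vt/(1+\vt)$. As $\nu$ is a product, this means that
\[
\iiint\big(\cS(R',\tau)-\cS(R',\tau')\big)\big(H(\tau)-H(\tau')\big)\,\mathrm d\nu^R(R')\,\mathrm d\nu^\vt(\tau)\,\mathrm d\nu^\vt(\tau')=0 .
\]
The integrand is positive for $\tau\ne\tau'$, so $\nu^\vt$ is a Dirac mass. Along a subsequence, $\vt_\ep\to\vt>0$ a.e.

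Consequently $\mu(\vt_\ep)$ and $\eta(\vt_\ep)$ converge in $L^3(Q_T)$, and $\bS_\ep\wto\bS(\vt,\nabla u)$. By \eqref{small}, the limit satisfies item (3) of Definition~\ref{defBN} with $\overline\cP$ in place of $\cP$.

\subsubsection{Convergence of the composition}
This is the argument of \cite{VWY,NP}. Write $R_\ep=\vr_\ep A_\ep$ and $R=\vr A$ with $A_\ep,A\in K$, where $A=A_*$ in the vacuum. By Lemma~\ref{ren}(ii), the integral of $B(R)=|R|^2/\vr$ over $\Omega$ is conserved, both for $R_\ep$ and for $R$. So $\int_{Q_T}B(R_\ep)\to\int_{Q_T}B(R)$ by \eqref{data}, and
\[
\int_{Q_T}\vr_\ep|A_\ep-A|^2=\int_{Q_T}\big(B(R_\ep)-2R_\ep\cdot A+\vr_\ep|A|^2\big)\to0 .
\]
Thus $R_\ep-\vr_\ep A\to0$ in $L^1(Q_T)$, and $\nu^R_{t,x}$ is carried by the ray through $A(t,x)$. The pressure is nondecreasing along this ray. For every bounded, continuous, nondecreasing $G=G(\vr)$, Chebyshev's integral inequality gives
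\begin{equation}\label{cheb}
\overline{\cP G}\ge\overline\cP\;\overline G\qquad\text{a.e. in }Q_T.
\end{equation}

\subsubsection{The effective viscous flux identity}
Let $G\in C^1([0,\infty))$, with $G$ and $(1+\vr)G'$ bounded, and put $G_\ep=G(\vr_\ep)$. Let $\overline{G\dvr u}$ be a weak limit point of $G_\ep\dvr u_\ep$ in $L^2(Q_T)$. We claim that
\begin{equation}\label{evf}
\overline{\cP G}-\overline\cP\;\overline G=\Big(\frac43\mu(\vt)+\eta(\vt)\Big)\big(\overline{G\dvr u}-\overline G\dvr u\big).
\end{equation}

We sum over repeated indices. By \eqref{RCE}, the extension of $G_\ep$ by zero solves $\partial_tG_\ep+\dvr(G_\ep u_\ep)=g_\ep$ in $\eR^3$, where $g_\ep$ vanishes outside $\Omega$ and is bounded in $L^2(Q_T)$. So $G_\ep\to\overline G$ in $C_wL^s$ for all $1<s<\infty$. Also $G_\ep u_\ep\wto\overline Gu$ by Lemma~\ref{prod}, and we may assume $g_\ep\wto g$. The fields $v_\ep=\nabla\Delta^{-1}G_\ep$ are bounded in $L^\infty W^{1,s}$ for all such $s$, and they converge uniformly to $v=\nabla\Delta^{-1}\overline G$. They satisfy
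\[
\partial_tv_\ep^i=-\mathcal R_{ij}(G_\ep u_\ep^j)+\partial_i\Delta^{-1}g_\ep\in L^2L^6,
\]
and $v$ satisfies the corresponding limit identity.

Let $\psi\in C_c^\infty(Q_T)$. Both $\psi v_\ep$ and its divergence are uniformly bounded, so $\cM_T^\ep(\psi v_\ep)\to0$ by \eqref{small}. By mollification, $\psi v$ is an admissible test function in the limit momentum equation. We compare the two identities term by term.

The terms in which a derivative falls on $\psi$ converge, because $v_\ep\to v$ uniformly. The term $\psi m_\ep\cdot\nabla\Delta^{-1}g_\ep$ converges by Lemma~\ref{prod}. By the symmetry of $\mathcal R_{ij}$, the other inertial terms add up to $\int_{Q_T}u_\ep\cdot F_\ep$, where
\[
F_\ep^j=\psi m_\ep^i\,\mathcal R_{ij}G_\ep-G_\ep\,\mathcal R_{ij}(\psi m^i_\ep).
\]
For a scalar function $f$ and $a=\nabla\Delta^{-1}f$, the symmetry of $\nabla a$ and $\nabla v_\ep$ gives
\[
f\,\mathcal R_{ij}G_\ep-G_\ep\mathcal R_{ij}f=J_{ki}(a^k,v_\ep^j)+J_{kj}(a^i,v_\ep^k).
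\]
So by \eqref{jac}, $F_\ep(t)$ converges in distributions, for every $t$, to the same expression $F(t)$ formed with $m$ and $\overline G$. As $F_\ep$ is bounded in $L^\infty L^{5/4}$, it is compact in time and $u_\ep\cdot F_\ep$ is equi-integrable. Lemma~\ref{prod} gives $\int u_\ep\cdot F_\ep\to\int u\cdot F$. We are left with
\begin{equation}\label{left}
\lim_{\ep\to0}\int_{Q_T}\psi\,(\cP_\ep G_\ep-\bS_\ep:\nabla v_\ep)=\int_{Q_T}\psi\,(\overline\cP\;\overline G-\bS:\nabla v).
\end{equation}

Since $\nabla v_\ep$ is symmetric with trace $G_\ep$,
\[
\bS_\ep:\nabla v_\ep=\Big(\frac43\mu(\vt_\ep)+\eta(\vt_\ep)\Big)G_\ep\dvr u_\ep+2\mu(\vt_\ep)\,J_{ij}(u_\ep^j,v_\ep^i),
\]
and likewise for $\bS:\nabla v$. By \eqref{jac}, $J_{ij}(u_\ep^j,v_\ep^i)\wto J_{ij}(u^j,v^i)$ in $L^{3/2}(Q_T)$, and the viscosities converge strongly in $L^3(Q_T)$. Hence the Jacobian terms cancel in \eqref{left}, which proves \eqref{evf}.

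\subsubsection{Pointwise convergence of the densities}
For $\delta\in(0,1)$ put
\[
L_\delta(\vr)=\vr\log\frac{\vr+\delta}{1+\delta\vr},\qquad G_\delta=\vr L_\delta'-L_\delta=\frac{(1-\delta^2)\vr^2}{(\vr+\delta)(1+\delta\vr)} .
\]
The function $G_\delta$ is allowed in \eqref{cheb} and \eqref{evf}, so $\overline{G_\delta\dvr u}\ge\overline{G_\delta}\dvr u$. The derivative of $L_\delta$ is bounded. Apply \eqref{RCE} with $B=L_\delta$ and $\psi=T-t$ to $R_\ep$ and to $R$, subtract, and let $\ep\to0$. We get
\[
\int_{Q_T}\big(\overline{L_\delta}-L_\delta(\vr)\big)\le\int_{Q_T}(T-t)\big(G_\delta(\vr)-\overline{G_\delta}\big)\dvr u .
\]

Now let $\delta\to0$. Both $G_\delta(\vr)$ and $\overline{G_\delta}$ lie in $[0,\vr]$ and tend to $\vr$ a.e. Since $\vr\dvr u$ is integrable by \eqref{E4}, the right side tends to zero, also when $\gamma=\frac95$. On the left, $|L_\delta|\le\vr|\log\vr|$ and $L_\delta\to\vr\log\vr$. Therefore
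\[
\int_{Q_T}\big(\overline{\vr\log\vr}-\vr\log\vr\big)\le0 .
\]
As $\vr\log\vr$ is strictly convex and $\nu^R$ is carried by a ray, $\nu^R$ is a Dirac mass. Along a subsequence, $R_\ep\to R$ a.e.

\subsubsection{Passage to the limit in the balance laws}
By \eqref{E5} and Vitali's theorem, $(\cP_\ep,\cE_\ep,\cS_\ep)\to(\cP,\cE,\cS)(R,\vt)$ in $L^1(Q_T)$. This completes item (3) of Definition~\ref{defBN}. Item (2) follows from \eqref{E1}, \eqref{E2} and \eqref{E5}. Item (4) follows from \eqref{Aen}, \eqref{bar} and \eqref{data}, because $\vr_\ep|u_\ep|^2\wto\vr|u|^2$ in $L^1(Q_T)$.

Let $\sigma$ be a weak-$*$ limit of the measures $\sigma_\ep$. The function $\cD_\ep$ is the sum of the squares of
\[
\sqrt{\mu(\vt_\ep)/(2\vt_\ep)}\;\mathbb Du_\ep,\qquad\sqrt{\eta(\vt_\ep)/\vt_\ep}\;\dvr u_\ep,\qquad\sqrt{\kappa(\vt_\ep)}\;\nabla\log\vt_\ep .
\]
Each of these is bounded in $L^2(Q_T)$ and is the product of an a.e. convergent and a weakly convergent factor. So each converges weakly to the same expression in $(u,\vt)$, and lower semicontinuity gives $\sigma\ge\cD$. In the same way, by \eqref{E5}, the flux $\cS_\ep u_\ep-\kappa(\vt_\ep)\nabla\log\vt_\ep$ converges weakly in $L^1(Q_T)$ to $\cS u-\kappa(\vt)\nabla\log\vt$.

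Along a subsequence, for a.a. $t$, we have $(\cS_\ep-\ep\vt_\ep^{-4})(t)\to\cS(t)$ in $L^1(\Omega)$ and $\sigma(\{t\}\times\overline\Omega)=0$. For such $t$ we pass to the limit in \eqref{Aent} with $\phi\in C^1([0,T];Y_{\ep_0})$, for any fixed $\ep_0$. These functions are dense in $C^1(\overline{Q_T})$, so item (5) holds. \qed

\section{Proof of Theorem~\ref{thmBN}}

By \eqref{comp}, there are $0<c_1<c_2<1$ with $c_1\vr_0\le\rho_0\le c_2\vr_0$. Put
\[
K=\{1\}\times[c_1,c_2]\times[\underline\alpha,\overline\alpha],\qquad R_0=(\vr_0,\rho_0,\vr_0\alpha_0).
\]
On $\cC\setminus\{0\}$ define $\rho=R_2$, $z=R_1-R_2$ and $\alpha=R_3/R_1$. Then \eqref{mix} defines $\cP,\cE,\cS$ as functions of $(R,\vt)$. In case (i), Lemma~\ref{phases} applies directly. In case (ii), by \eqref{scal}, it applies to the pair $(\mathsf P_\pm,\mathsf e_\pm,\mathsf s_\pm)$ with weights $1$ and densities $f_+(\alpha)\rho$ and $f_-(1-\alpha)z$. Theorem~\ref{thmR} gives a solution $(R,u,\vt)$. Items (2)--(5) of Definition~\ref{defBN} hold, and $\rho$ and $z$ satisfy \eqref{wCE} by linearity.

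It remains to define $\alpha$ in the vacuum, where $\cP,\cE,\cS$ do not depend on it. Suppose first that $\vr_0>0$ a.e., as in \cite{KN}. Following \cite{No}, we give $\alpha$ a constant value in the vacuum, namely the third component of $A_*$. Then \eqref{wTE} is exactly Lemma~\ref{ren}(ii) for $B=R_3/R_1$.

If the initial vacuum has positive measure, let $\tilde\alpha\in[\underline\alpha,\overline\alpha]$ be any solution of \eqref{wTE} with datum $\alpha_0$. One exists as a weak-$*$ limit of solutions by characteristics for fields in $C([0,T];X)$ that converge to $u$ in $L^2V$; such fields are provided by Mazur's lemma and our construction. Mollifying both equations as in Lemma~\ref{ren} shows that $\vr\tilde\alpha$ solves the continuity equation in the interior. It does so up to the boundary as well: the cut-off $\min\{1,\operatorname{dist}(x,\partial\Omega)/\delta\}$ causes an error that tends to zero, because $\vr\in L^2(Q_T)$ and $u\cdot\nabla\operatorname{dist}/\operatorname{dist}$ is square integrable near $\partial\Omega$ by Hardy's inequality. Lemma~\ref{ren}(ii) for the vector $(R,\vr\tilde\alpha)$ and $B=(R_3-R_4)^2/R_1$ now gives $\vr\tilde\alpha=R_3$ at all times. So we take $\alpha=\tilde\alpha$.

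In both cases $\underline\alpha\le\alpha\le\overline\alpha$, and \eqref{wTE} implies $\alpha\in C_wL^\gamma$. Finally, each of the last two inequalities in \eqref{comp} has the form $F(R)\le0$, where $F$ is $C^1$ on $\cC\setminus\{0\}$ and homogeneous of degree one. By Lemma~\ref{ren}(ii), the integral of $(F^+)^2/\vr$ over $\Omega$ is conserved. It vanishes initially, so \eqref{comp} holds at all times. \qed

\end{document}
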